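\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{Short proofs for VC-minimal theories and their variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\leng}{\mathrm{lg}}
\newcommand{\C}{\mathfrak{C}}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three principal theorems of Guingona and Laskowski on VC-minimality. We first show that VC-minimal theories are convexly orderable by writing down one lexicographic order. Next, we count types to show that an unstable weakly VC-minimal theory interprets an infinite linear order. Finally, we prove that fully VC-minimal theories have low VC-density by a direct induction on the number of variables, without the theory of uniform definability of types over finite sets.
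\end{abstract}

\maketitle

\section{Introduction}\label{Section_intro}

VC-minimality, due to Adler \cite{Adler}, is a common generalization of strong minimality and weak o-minimality. Guingona and Laskowski \cite{GL} introduced three neighboring notions and proved a structural theorem about each. We regard their bound on VC-density (Theorem \ref{Thm_Density} below) as the main one, since it addresses the question that motivates their paper. We reprove all three at full strength. No result of \cite{GL} is used, and the other citations serve only for credit and comparison.

In Section \ref{Section_Convex}, we show that VC-minimal theories are convexly orderable. An explicit order replaces an induction on finite set systems and the compactness argument that passes to infinite ones. In Section \ref{Section_Variants}, we treat the two variants of VC-minimality. For weak VC-minimality, one count of types replaces the reduction to a single unstable formula. For full VC-minimality, we show that the density bound can serve as its own induction hypothesis, so that no auxiliary rank or subadditivity theorem is needed. We discuss the closest earlier work alongside each proof.

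Throughout, $T$ is a complete theory with monster model $\C$, and $|T|$ is the number of formulas. Formulas have no parameters unless these are displayed, and $x$ is a single variable. An \emph{instance} of $\psi(x;\overline{y})$ is a set $\psi(\C;\overline{b})=\{a\in\C : {}\models\psi(a;\overline{b})\}$. For a formula $\varphi(\overline{x};\overline{y})$ and a set $B$ of $\leng(\overline{y})$-tuples, the \emph{$\varphi$-type of $\overline{a}$ over $B$} records which $\overline{b}\in B$ satisfy $\varphi(\overline{a};\overline{b})$. We write $S_\varphi(B)$ for the set of these types.

A family $\mathcal{A}$ of subsets of $X$ has \emph{independence dimension $\le 1$} if, for any $D,E\in\mathcal{A}$, at least one of
\begin{equation}\label{Eq_Four}
 D\cap E,\qquad D-E,\qquad E-D,\qquad X-(D\cup E)
\end{equation}
is empty. This property survives adding complements and restricting to a subset of $X$. We apply the same term to a formula, or a set of formulas, when the family of all its instances has the property.

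\begin{defn}[\cite{Adler}]
The theory $T$ is \emph{VC-minimal} if there is a set of formulas $\Psi$ of independence dimension $\le 1$ whose instances generate the boolean algebra of parameter-definable subsets of $\C$.
\end{defn}

\section{Convex Orderability}\label{Section_Convex}

\begin{defn}[\cite{GL}]
The theory $T$ is \emph{convexly orderable} if each $M\models T$ carries a linear order, definable or not, with the following property. For every $\varphi(x;\overline{y})$, the sets $\varphi(M;\overline{b})$ with $\overline{b}$ from $M$ are unions of boundedly many convex sets.
\end{defn}

\begin{thm}[{\cite[Theorem 2.4]{GL}}]\label{Thm_Convex}
Every VC-minimal theory is convexly orderable.
\end{thm}

The content of the theorem lies in a statement about set systems.

\begin{prop}[{\cite[Proposition 2.5]{GL}}]\label{Prop_Order}
Let $\mathcal{A}\subseteq\mathcal{P}(X)$ have independence dimension $\le 1$. Then some linear order on $X$ makes $A$ or $X-A$ convex for each $A\in\mathcal{A}$.
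\end{prop}

The proof below lists the ``distances'' from a point to all other points and compares these lists lexicographically. Its first step, complementing sets to make them nested or disjoint, is standard. Convex orders are also familiar for ultrametric spaces, where one obtains them by ordering the branches at each node of the tree of balls; see \cite[Section 2]{NVT} and \cite[Section 3.3]{BKKM}, and compare \cite[Section 2]{Guingona14} for finite families. Using distances lets us avoid the tree altogether.

\begin{proof}[Proof of Proposition \ref{Prop_Order}]
We may assume $X\neq\emptyset$. Fix $o\in X$. Let $\mathcal{D}$ consist of all singletons and, for each $A\in\mathcal{A}$, whichever of $A$ and $X-A$ omits $o$. By \eqref{Eq_Four}, any two members of $\mathcal{D}$ are nested or disjoint. We make every member of $\mathcal{D}$ convex.

For $p,a\in X$, put
\[
 d_p(a)=\{D\in\mathcal{D} : p\in D,\ a\notin D\}.
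\]
The members of $\mathcal{D}$ containing $p$ form a chain, and $d_p(a)$ is an initial segment of it. So, for fixed $p$, the sets $d_p(a)$ are linearly ordered by inclusion. Well-order the indices $p\in X$, and order the points $a\in X$ lexicographically by the sequences $(d_p(a))_{p\in X}$. Distinct points $a,b$ have distinct sequences, as $\{a\}\in d_a(b)-d_a(a)$. Hence this is a linear order.

Suppose $a<b<c$ and $a,c\in D\in\mathcal{D}$. At the first index $p$ where the sequences of $a$ and $c$ differ, we have
\[
 d_p(a)\subseteq d_p(b)\subseteq d_p(c).
\]
Take $E\in d_p(c)-d_p(a)$, so $E$ contains $p$ and $a$ but not $c$. Then $E$ meets $D$ without containing it, so $p\in E\subseteq D$. Since $c\in D$, we have $D\notin d_p(c)$, and hence $D\notin d_p(b)$. As $p\in D$, this says that $b\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Convex}]
Let $\Psi$ witness VC-minimality and let $M\models T$. Order $M$ by applying Proposition \ref{Prop_Order} to the traces on $M$ of the instances of $\Psi$. Membership in each instance then changes at most twice along $M$.

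Fix $\varphi(x;\overline{y})$. The formulas $\exists\overline{z}\,\forall x\,(\varphi(x;\overline{y})\leftrightarrow\theta(x;\overline{z}))$, for $\theta$ a boolean combination of formulas from $\Psi$ with disjoint parameter variables, cover $\C^{\leng(\overline{y})}$. By compactness, finitely many of them do. So, for some $K<\omega$, every instance of $\varphi$ is a boolean combination of at most $K$ instances of $\Psi$. Membership in it changes at most $2K$ times along $M$, so its trace is a union of at most $K+1$ convex sets.
\end{proof}

\section{Two Variants of VC-Minimality}\label{Section_Variants}

\subsection{Weak VC-Minimality}

Here the restriction on independence dimension is imposed on one formula at a time.

\begin{defn}[\cite{GL}]
The theory $T$ is \emph{weakly VC-minimal} if every parameter-definable subset of $\C$ is a boolean combination of instances of formulas that each have independence dimension $\le 1$.
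\end{defn}

We use the type-counting definition of stability: $T$ is \emph{stable} if, for some $\lambda\ge|T|$, there are at most $\lambda$ complete $1$-types over each model of size at most $\lambda$. For the usual equivalent forms, see \cite[II.2.13]{Shelah}. As in \cite{GL}, interpretations may use parameters.

\begin{thm}[{\cite[Theorem 3.5]{GL}}]\label{Thm_Dichotomy}
A weakly VC-minimal theory that interprets no infinite linear order is stable.
\end{thm}

The idea of ordering instances by inclusion comes from \cite[Lemma 3.4]{GL}. There it is applied to a formula with the order property, which must first be found using compactness, the pigeonhole principle, and closure of stable formulas under boolean combinations. A standard count of types makes these steps unnecessary.

\begin{proof}
Let $p,a\in\C$ and let $\psi(x;\overline{z})$ have independence dimension $\le 1$. By \eqref{Eq_Four}, the instances of $\psi$ that contain $p$ and omit $a$ form a chain under inclusion. This chain is interpreted on the set defined by $\psi(p;\overline{z})\wedge\neg\psi(a;\overline{z})$, so it is finite. The same holds with $p$ and $a$ exchanged. Thus, as $\psi$ varies, at most $|T|$ distinct instances separate $a$ from $p$.

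Let $\lambda=2^{|T|}$, let $M\preceq\C$ have size at most $\lambda$, and fix $p\in M$. Let $\mathcal{A}$ be the family of instances, with parameters in $M$, of formulas of independence dimension $\le 1$. Then $|\mathcal{A}|\le\lambda$. By weak VC-minimality and $M\preceq\C$, every $M$-definable subset of $\C$ is a boolean combination of members of $\mathcal{A}$. So $\tp(a/M)$ is determined by the set of members of $\mathcal{A}$ that separate $a$ from $p$. This set has size at most $|T|$, which leaves at most $\lambda^{|T|}=\lambda$ possibilities.
\end{proof}

\subsection{Full VC-Minimality}

Here the generating formulas must use the same parameters as the formula they generate.

\begin{defn}[\cite{GL}]
The theory $T$ is \emph{fully VC-minimal} if there is a set of formulas $\Psi$ of independence dimension $\le 1$ such that each $\varphi(x;\overline{y})$ is equivalent, modulo $T$, to a boolean combination of formulas $\psi(x;\overline{y})\in\Psi$ in the same variables.
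\end{defn}

\begin{thm}[{\cite[Theorem 3.14]{GL}}]\label{Thm_Density}
Every fully VC-minimal theory has low VC-density. That is, for each $\varphi(\overline{x};\overline{y})$ there is $K<\omega$ such that
\[
 |S_\varphi(B)|\le K\cdot|B|^{\leng(\overline{x})}
\]
for all finite non-empty $B\subseteq\C^{\leng(\overline{y})}$.
\end{thm}

The proof in \cite{GL} establishes a stronger property, a bound on the number of parameters needed to define types uniformly over finite sets. It passes from one variable to several by a subadditivity theorem \cite[Theorem 3.13]{GL}, which composes defining schemes following \cite[Lemma 2.6]{Guingona12}. The weakly o-minimal case is handled along similar lines in \cite{ADHMS}. Guingona later sketched a counting proof \cite[Section 3]{Guingona14}. It records all inclusions among the generating sets, which is a type over $B\times B$ and gives the exponent $2^{\leng(\overline{x})}-1$. A further argument with convex orders then lowers the exponent.

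Our point is that a single row $B\times\{\overline{b}'\}$ suffices. A row has the same size as $B$, so plain induction gives the right exponent at once. The row is selected by the next lemma, which is a reformulation of the minimal-set test in the proof of \cite[Theorem 3.14]{GL}. Freezing parameters during an induction on dimension is also how Anderson builds distal cell decompositions \cite[Theorem 3.1]{Anderson}.

\begin{lem}\label{Lem_Minimal}
Let $\mathcal{A}\subseteq\mathcal{P}(X)$ be closed under complements and have independence dimension $\le 1$. Let $D$ be minimal among the members of $\mathcal{A}$ containing a point $a$. Then, for all $E\in\mathcal{A}$,
\[
 a\in E \iff E \text{ meets } D \text{ and is not a proper subset of } D.
\]
\end{lem}

\begin{proof}
The forward direction is the minimality of $D$. Conversely, suppose $E$ meets $D$ and $a\notin E$. Then $X-E$ contains $a$ and differs from $D$, so by minimality it is not a subset of $D$. Thus $D\cap E$, $D-E$, and $X-(D\cup E)$ are all non-empty. By \eqref{Eq_Four}, $E-D$ is empty, and so $E\subsetneq D$.
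\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Density}]
We induct on the number $n$ of object variables, for all formulas at once. If $n=0$, there is only one type.

Assume the bound for $n$, and consider $\varphi(x,\overline{z};\overline{y})$ with $\leng(\overline{z})=n$. Write $\varphi$ as a boolean combination of formulas $\psi_j(x;\overline{z},\overline{y})$, $j<m$, from $\Psi$. Add their negations to this list. For each $i<m$, let $\varphi_i(\overline{z};\overline{y},\overline{y}')$ be the same boolean combination, with each $\psi_j$ replaced by the first-order statement
\[
 \psi_j(\C;\overline{z},\overline{y}) \text{ meets } \psi_i(\C;\overline{z},\overline{y}') \text{ and is not a proper subset of it.}
\]
Each $\varphi_i$ has $n$ object variables, so induction provides a constant $K_i$ for it.

Fix a finite non-empty $B$ and a tuple $(a,\overline{c})\in\C^{1+n}$. Among the finitely many sets $\psi_j(\C;\overline{c},\overline{b})$ with $j<m$ and $\overline{b}\in B$, choose a minimal one containing $a$, say $\psi_i(\C;\overline{c},\overline{b}')$. By Lemma \ref{Lem_Minimal},
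\[
 \models\varphi(a,\overline{c};\overline{b})\leftrightarrow\varphi_i(\overline{c};\overline{b},\overline{b}')\qquad\text{for all }\overline{b}\in B.
\]
So the $\varphi$-type of $(a,\overline{c})$ over $B$ is determined by $i$, $\overline{b}'$, and the $\varphi_i$-type of $\overline{c}$ over $B\times\{\overline{b}'\}$. Therefore
\[
 |S_\varphi(B)|\le\sum_{i<m}\ \sum_{\overline{b}'\in B}\bigl|S_{\varphi_i}(B\times\{\overline{b}'\})\bigr|\le\Bigl(\sum_{i<m}K_i\Bigr)|B|^{n+1}.\qedhere
\]
\end{proof}

\section{An Open Question}

The last proof uses full VC-minimality to name the minimal set by $\overline{c}$, one element of $B$, and one of finitely many formulas. In an arbitrary VC-minimal theory such a name need not exist. For instance, a root of a polynomial over an algebraically closed field need not be definable from the coefficients. So our argument does not settle the question behind \cite{GL}, which to our knowledge remains open.

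\medskip
\textbf{Question} (\cite{ADHMS,GL})\textbf{.} Does every VC-minimal theory have low VC-density?
\medskip

For formulas with two object variables, the answer is positive by \cite[Theorem 1.4]{Guingona14}.

\end{document}
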